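# The Two-Body Scattering Waveform in Perturbation Theory to all Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the post-Minkowskian expansion for a mass $\mu$ scattering off a Schwarzschild black hole of mass $M$. We work at first order in $\mu$, to all orders in Newton's constant $G$, and at any fixed velocity. At large impact parameter, the series for the frequency-domain waveform, summed over all multipoles, converges to the exact result when $GM|\omega|$ is below a universal constant. It diverges when $GM|\omega|$ is above another. In the time domain, the series for the current quadrupole is asymptotic but diverges factorially at almost every retarded time, however small $G$ is. The same holds for a gauge-invariant part of the metric at finite distance. The known convergence of the one-body metric is therefore lost, in de Donder gauge and in every other gauge, at first order in the second mass.

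## Introduction

Post-Minkowskian (PM) perturbation theory expands the gravitational field in powers of $G$ about flat space. Whether such series converge is an old question [1,2], which for one body now has explicit answers. Damgaard and Lee [3] solved the de Donder gauge recursion for a point mass to all orders. Their series converges to the Schwarzschild metric at harmonic radii $R>GM$, and Mougiakakos and Vanhove [4] obtained the same series from amplitudes. The recursion has been extended to the Kerr metric [5], whose canonical harmonic form is now known to all orders [6].

These fields are stationary, whereas the expansion is mostly used for two bodies that scatter and radiate. At first order in the mass ratio, waveform modes are known through tenth PM order within a velocity expansion [7,8], and through sixth order without one [9]. Factorial divergence has been found in high-energy limits: by Damgaard and Planté [10] for Saavedra's formula for the impulse [11], and in ref. [12] for the waveform of a massless–massive collision. Such limits retain a subset of the terms and do not decide the question at fixed velocity. Convergence has also been examined for Compton amplitudes and for individual post-Newtonian modes [13,14]. Here we decide it for the scattering waveform and the metric at first order in the mass ratio, with no expansion in the velocity. The series of ref. [3] is the zeroth order of this problem.

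The argument has three ingredients. The first is the monodromy of the Regge–Wheeler equation [15,16]. It accounts for every logarithm of $G$, so that we can hold the logarithm fixed, as is done for partial waves in ref. [13], and obtain holomorphic functions of $G$. We bound these uniformly in the multipole order and show that they have poles. The second is a deformation of the orbit into complex time, where a saddle point shows that the source cannot cancel the poles. The third is a harmonic-measure estimate, which turns growth at high frequency into divergence at almost every time. No closed form for the coefficients is needed.

## The waveform

Let $m=GM$ and $f=1-2m/r$. The small body follows an equatorial scattering geodesic with impact parameter $b$ and speed $0<v<1$ at infinity. We write $\gamma=(1-v^2)^{-1/2}$ and $p=\gamma v$, set $b=1$, and put $t=\varphi=0$ at periapsis. A dot denotes a proper-time derivative. Retarded time is $u=t-r_*$, with $r_*=r+2m\log(r-2m)$.

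We use the gauge-invariant master functions of Martel and Poisson [17], with azimuthal number $k$ and with the overall factor $G\mu$ removed. The waveform is

$$
h=\lim_{r\to\infty}r(h_+-ih_\times)=\frac12\sum_{l\ge2,\,k}\sqrt{\frac{(l+2)!}{(l-2)!}}\,\big(\Psi^{\rm even}_{lk}+i\Psi^{\rm odd}_{lk}\big)\,{}_{-2}Y_{lk}. \tag{1}
$$

For $l+k$ odd, only the odd function is excited. It is

$$
\Psi^{\rm odd}_{lk}=\frac{2\,e^{ab}\,(r\,\partial_ah_b-2h_b\,\partial_ar)}{(l-1)(l+2)}. \tag{2}
$$

Here $a,b\in\{t,r\}$, $e^{ab}$ is the Levi-Civita tensor, and $h_a$ is the odd-parity projection of the mixed angular components of the metric perturbation. This function obeys the Regge–Wheeler equation with source proportional to $r\,e^{ab}\nabla_aP_b$ [17]. For our orbit $P^a$ is a nonzero constant times $\int d\varphi\,e^{-ik\varphi}\,\dot x^a\,\delta^2(x-x(\tau))$.

We Fourier transform with $\int dt\,e^{i\omega t}$ and drop static terms supported at $\omega=0$. Since $\Psi_{lk}(-\omega)=(-1)^k\overline{\Psi_{l,-k}(\omega)}$, we may take $\omega>0$. With $z=\omega r$ and $\epsilon=m\omega$, the homogeneous equation is

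$$
(f\partial_z)^2X+\Big[1-f\Big(\frac{l(l+1)}{z^2}-\frac{6\epsilon}{z^3}\Big)\Big]X=0. \tag{3}
$$

Let $X_\pm\sim e^{\pm iz}z^{\pm2i\epsilon}$ at infinity. Let $X_{\rm in}$ be ingoing at the horizon, and let $\Phi=X_-+SX_+$ be the multiple of $X_{\rm in}$ with unit incoming amplitude. The retarded Green function is $\Phi(r_<)X_+(r_>)/2i\omega$.

We evaluate the odd function at null infinity, and also at a fixed harmonic radius $R=r-m\in(0,1)$ inside the periapsis. One integration by parts gives, up to nonzero constants depending only on $l$ and $k$,

$$
\Psi^\infty=\omega^{2i\epsilon-1}A[\Phi],\qquad 
\Psi^R=\omega^{-1}\,\Phi|_{r=R+m}\,A[X_+], \tag{4}
$$

$$
A[X]=\int d\varphi\;e^{i\omega t-ik\varphi}\Big(\gamma\,\partial_r+\frac{i\omega\dot r}{f}\Big)(rX). \tag{5}
$$

As usual, oscillatory integrals along the orbit are defined by switching off the source adiabatically at large distance.

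The PM series of any of these quantities has the form

$$
\mathcal O\simeq\sum_{n\ge0}m^n\,\mathcal O_n,\qquad \mathcal O_n\ \text{a polynomial in }\Lambda=\log m. \tag{6}
$$

We sum it order by order, keeping all logarithms at each order. A tilde denotes the inverse Fourier transform, whose argument we call $u$ also at finite radius. We shall prove the following for every $0<v<1$.

**I. Frequency domain.** *There are universal constants $0<\epsilon_c<\epsilon_d$, and a constant $m_v>0$ depending only on $v$, such that the following holds for $GM/b<m_v$. If $0<GM|\omega|<\epsilon_c$, the series for $h(\omega)$ converges to the exact waveform, absolutely and uniformly in the direction of observation. If $GM|\omega|>\epsilon_d$, the series for its $(l,k)=(2,1)$ multipole diverges.*

**II. Time domain.** *Let $l+k$ be odd, $k\ne0$, and $\mathcal O=\Psi^\infty$ or $\Psi^R$. The series is asymptotic: for small $m$ and all $N\ge2$,*

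$$
\sup_u\Big|\tilde{\mathcal O}(u)-\sum_{n<N}m^n\tilde{\mathcal O}_n(u)\Big|\le\big[CmN\log(N/m)\big]^N. \tag{7}
$$

*However, for every real $\Lambda$ and almost every real $u$,*

$$
\limsup_{n\to\infty}\frac{\log|\tilde{\mathcal O}_n(u)|}{n\log n}=1. \tag{8}
$$

**III. The metric.** *Take the background in the harmonic coordinates of ref. [3]. Take the term linear in $\mu$ in any gauge in which it has a PM expansion valid together with its first derivatives. For no $G>0$ does that expansion converge in $C^1$ near a sphere of radius $R<b$ during any interval of time.*

From now on $\Lambda$ is a fixed real number and $m$ is an independent complex variable, with physical value $e^\Lambda$. We put $\lambda=\Lambda+\log\omega$, whose physical value is $\log\epsilon$.

Positive constants $c,C$ may change from line to line. In the next section they are universal unless $l$ is said to be fixed. Afterwards they may depend on $v$, and on $l,k,R$ when we treat a single multipole.

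## The monodromy method

### Two estimates

Write $X_\pm=e^{\pm iz_*}J_\pm$, where $z_*=z+2\epsilon\log(z-2\epsilon)=\omega r_*+2\epsilon\log\omega$. The standard Volterra construction [18] shows that $J_\pm$ are holomorphic in $\epsilon$ and that, with $\ell=l+\frac12$,

$$
|J_\pm-1|+|z\partial_zJ_\pm|\le e^{C\ell^2/|z|}-1
\qquad\big(|\arg z|\le\tfrac{2\pi}3,\ |\epsilon|\le c|z|\big). \tag{9}
$$

For $J_+$ one integrates from $z$ to infinity in the direction $i$ if $\arg z\ge0$, and in the direction $e^{i\pi/12}$ otherwise. On these rays ${\rm Im}\,z_*$ increases, and the potential has integral $O(\ell^2/|z|)$. This works for $|\arg z|\le3\pi/4$, so Cauchy's inequality bounds the derivative. For $J_-$ one uses the reflected rays.

For small $z$ we use the isotropic radius $\sigma$, defined by $z=\sigma(1+\epsilon/2\sigma)^2$. A prime denotes $\partial_\theta$, where $\theta=\log\sigma$. Put $g=(\sqrt f/z)^{1/2}$ and $\chi=gX$. Since $f\partial_z=g^2\partial_\theta$, eq. (3) becomes

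$$
\chi''=(\ell^2+V)\chi,\qquad V=\frac{g''}{g}-\frac14-\frac{6\epsilon}{z}-\frac{z^2}{f}. \tag{10}
$$

The potential is independent of $l$ and rational in $\sigma$. It satisfies

$$
|V+\sigma^2|\le C|\epsilon|\big(|\sigma|+|\sigma|^{-1}\big)\qquad(|\sigma|\ge|\epsilon|). \tag{11}
$$

Near the horizon we write $\sigma=\frac12\epsilon e^y$. Then $V$ is even in $y$, and $V=-(16\epsilon^2+\frac14)y^{-2}+O(1)$.

Let $a_\pm=\frac12(\chi\pm\chi'/\ell)$ and $\|X\|_\sigma=|a_+|+|a_-|$. These variables obey

$$
a_\pm'=\pm\ell a_\pm\pm\frac{V}{2\ell}(a_++a_-).
$$

Along a straight segment in $\theta$ with increment $\Delta$, where ${\rm Re}\,\Delta\ge0$, the Dyson series for the transfer matrix $\mathcal U$ gives

$$
\big\|e^{-\ell\Delta}\,\mathcal U-{\rm diag}(1,e^{-2\ell\Delta})\big\|\le\exp\Big(\frac1\ell\int|V|\,|d\theta|\Big)-1. \tag{12}
$$

Since $\det\mathcal U=1$, the inverse has comparable norm. By (11), the integral in (12) is uniformly bounded on radial segments and circles in $|\epsilon|\le|\sigma|\le1$.

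### The logarithms

Let $(TX)(\sigma)=X(e^{2\pi i}\sigma)$. Around a circle $g$ changes sign and $e^{\pm2\pi i\ell}=-1$, so (12) gives $\|T-1\|_\sigma\le C/\ell$. At $\epsilon=0$ the solutions are Riccati–Bessel functions, which are single-valued, and hence $T=1$. By Schwarz's lemma in $\epsilon$, the traceless matrix $B=(2\pi i)^{-1}\log T$ is holomorphic and satisfies

$$
\|B\|_\sigma\le\frac{C|\epsilon|}{\ell\,|\sigma|}\qquad(|\epsilon|\le c|\sigma|,\ |\sigma|\le1). \tag{13}
$$

Choose a universal $\epsilon_1\le\frac18$ such that (9) and (13) apply at $|\sigma|=1$ for $|\epsilon|\le\epsilon_1$.

Fix $l$ and normalize $X_{\rm in}=\epsilon^{l+1}y^{-4i\epsilon}(1+O(y^2))$. By Frobenius theory, $\epsilon^{-l-1}X_{\rm in}$ is holomorphic in ${\rm Re}\,y>0$ and $|\epsilon|<\frac14$. At $\epsilon=0$ it is the regular static solution, a polynomial of degree $l+1$ in $r/m$. Applying (12) from $\sigma=\epsilon$ gives, for bounded arguments of $\epsilon$ and $\sigma$,

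$$
\|X_{\rm in}\|_\sigma\le C|\sigma|^\ell\qquad(|\epsilon|\le|\sigma|\le1). \tag{14}
$$

Taking $\epsilon$ once around the origin at fixed $\sigma$ sends $y$ to $y-2\pi i$, and so sends $X_{\rm in}$ to $T^{-1}X_{\rm in}$. Thus $Y(\epsilon)=e^{B\log\epsilon}X_{\rm in}$ is single-valued. By (13) and (14) it is bounded, and therefore holomorphic at $\epsilon=0$.

By (14), $Y(0)$ is a multiple of $zj_l(z)$. To see that the multiple is nonzero, apply (12) from $\sigma=K\epsilon$ to $\sigma=1/K$ with $K$ large, and let $\epsilon\to0^+$. The initial vector is a nonzero constant times $(K\epsilon)^\ell[(1,0)+O(1/K)]$, and the right side of (12) is $O(1/K)$. Hence $a_+$ has a nonzero limit at $\sigma=1/K$.

We now define, for independent $\epsilon$ and $\lambda$,

$$
X(\epsilon,\lambda)=e^{-\lambda B}Y=\alpha X_-+\beta X_+,\qquad \Phi=X/\alpha,\qquad S=\beta/\alpha. \tag{15}
$$

At $\lambda=\log\epsilon$ these are the physical functions. We have $\alpha\ne0$ at $\epsilon=0$, and $B=O(\epsilon)$. The coefficient of $\epsilon^n$ in $\Phi$ is therefore a polynomial of degree at most $n$ in $\lambda$. This is the only source of the logarithms in (6).

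### A bound uniform in the multipole order

We next show that there is a universal $c_0>0$ with the following property. If

$$
|\epsilon|(1+|\lambda|)\le c_0, \tag{16}
$$

then $\alpha\ne0$ for every $l$, and for $|\sigma|\ge1$, $|\arg\sigma|\le\pi$ and every $s\ge0$,

$$
|\Phi|+|\Phi'|\le C(\ell|\sigma|)^C\exp\big(|\sigma|\cosh s-\ell s\big). \tag{17}
$$

Put $\varrho=|\sigma|$, $P=(\ell^2+\varrho^2)^{1/2}$, and

$$
H(\varrho)=\min_{s\ge0}(\varrho\cosh s-\ell s)=P-\ell\,{\rm arsinh}(\ell/\varrho),
$$

so that $\varrho\,\partial_\varrho H=P$. For $\varrho\ge1$, (11) gives $|\ell^2+V|\le P^2+CP$. Along an outward ray, the logarithmic derivative of $(|\chi|^2+|\chi'|^2/P^2)^{1/2}$ is then at most $P+C$. Using also (12) on the unit circle, we need only prove

$$
\alpha\neq0,\qquad \|\Phi\|_1\le C\ell^Ce^{H(1)}. \tag{18}
$$

For finitely many $l$ this follows from $X=Y(0)+O(c_0)$, on taking $c_0$ small. For large $l$ we show that $X$ and $X_+$ point in nearly complementary directions at $\sigma=1$.

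In the variable $\ell y$, eq. (10) depends holomorphically on $\ell^{-2}$. As $\ell\to\infty$, its ingoing Frobenius solution, suitably normalized, tends to $\sqrt{\ell y}\,I_{-4i\epsilon}(\ell y)$ uniformly in $|\epsilon|\le\frac18$. Therefore $a_-/a_+$ is arbitrarily small at $y=K/\ell$ if first $K$ and then $\ell$ are large.

Continue radially to $|\sigma|=1$, and then along the circle to $\sigma=1$. The exponent in (12) is at most $C/K+C/\ell$, so the ratio remains small. Moreover, $X=e^{(\log\epsilon-\lambda)B}X_{\rm in}$, and this exponent has norm $O(1/\ell)$ by (13) and (16). Thus, for all large $l$,

$$
X\ \text{has}\ |a_-|\le\tfrac15|a_+|\ \text{at}\ \sigma=1. \tag{19}
$$

For $X_+$ we work on the ray $\sigma=i\varrho$, where $\ell^2+V=P^2+O(P)$. The variables $b_\pm=\frac12(\chi\pm\chi'/P)$ obey

$$
b_\pm'=\pm Pb_\pm+O(|b_+|+|b_-|).
$$

At $\varrho=K\ell^2$ with $K$ large, (9) gives $|b_+|\le\frac1{10}|b_-|$ and $|b_-|\ge\ell^{-C}e^{-\varrho}$. Since $P\ge\ell$ is large, the first inequality persists as $\varrho$ decreases, and $\log|b_-|$ increases at a rate of at least $P-C$. We integrate to $\varrho=1$, use $H(K\ell^2)=K\ell^2+O(1)$, and apply (12) on a quarter circle. The result is that

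$$
X_+\ \text{has}\ |a_+|\le\tfrac15|a_-|\ \text{at}\ \sigma=1,\qquad\|X_+\|_1\ge\ell^{-C}e^{-H(1)}. \tag{20}
$$

The Wronskian of $X$ and $X_+$ equals $2i\alpha$. Up to sign it is also $2\ell$ times the determinant of their two vectors $(a_+,a_-)$. Hence (19) and (20) give $2|\alpha|\ge\ell\,\|X\|_1\|X_+\|_1$. This proves (18), and with it (17).

For fixed $l$, the same argument shows that $\alpha^{-1}$ and $S$ are bounded under (16). If in addition $|\sigma|\le1$ and $|\epsilon|(1+|\log\epsilon-\lambda|)\le c|\sigma|$, then (12)–(14) give

$$
|\Phi|+|\Phi'|\le C|z|^{l+1},\qquad|X_+|+|X_+'|\le C|z|^{-l}. \tag{21}
$$

### Poles

Fix $l$ and any $0<\epsilon_2<\epsilon_1$. We now show that for all sufficiently large real $\lambda$ there is a point $\epsilon_\lambda$ with

$$
|\epsilon_\lambda|<\epsilon_2,\qquad\alpha(\epsilon_\lambda,\lambda)=0,\qquad|\beta(\epsilon_\lambda,\lambda)|\ge c, \tag{22}
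$$

where $c$ is independent of $\lambda$.

Mano, Suzuki and Takasugi [15] constructed solutions of (3) with monodromy eigenvalues $e^{\pm2\pi i\nu}$. Their eq. (6.3), in our notation, reads

$$
\delta\equiv\nu-l=-\frac{2\,[15l^2(l+1)^2+13l(l+1)+24]}{l(l+1)(2l-1)(2l+1)(2l+3)}\,\epsilon^2+O(\epsilon^3). \tag{23}
$$

Thus $B$ has eigenvalues $\pm\delta$, and its projectors $\Pi_\pm=\frac12(1\pm B/\delta)$ are meromorphic at $\epsilon=0$. Writing $\Pi_\pm Y=\alpha_\pm X_-+\beta_\pm X_+$, we have

$$
\alpha=\alpha_+e^{-\lambda\delta}+\alpha_-e^{\lambda\delta},\qquad
\beta=\beta_+e^{-\lambda\delta}+\beta_-e^{\lambda\delta}. \tag{24}
$$

For small $\epsilon>0$, complex conjugation of solutions turns $T$ into $T^{-1}$, and therefore commutes with $B$. The eigenvalues of $B$ are real and distinct. Each eigenvector is thus a multiple of a real solution and carries no flux.

Both $X_{\rm in}$ and $X_+$ carry flux, so neither is an eigenvector. Consequently $\Pi_+Y$ and $\Pi_-Y$ are nonzero and independent, and neither is proportional to $X_+$. The meromorphic functions $\alpha_+$, $\alpha_-$ and $\alpha_+\beta_--\alpha_-\beta_+$ are therefore not identically zero. They have no zeros in a small punctured disk, which we take inside $|\epsilon|<\epsilon_2$.

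By the open mapping theorem, this punctured disk contains a point $\epsilon_*$ at which $\delta$ is purely imaginary. On a small closed disk about $\epsilon_*$, the function $\alpha$ vanishes wherever

$$
\delta(\epsilon)-\frac{\log(-\alpha_+/\alpha_-)+2\pi ij}{2\lambda}=0,\qquad j\in\mathbb Z.
$$

Choose $j$ so that $i\pi j/\lambda\to\delta(\epsilon_*)$. The left side then tends uniformly to $\delta(\epsilon)-\delta(\epsilon_*)$, and Rouché's theorem supplies a zero for all large $\lambda$. At this zero, (24) gives

$$
|\beta|=\frac{|\alpha_+\beta_--\alpha_-\beta_+|}{|\alpha_+\alpha_-|^{1/2}}\ge c,
$$

which proves (22).

## Integrals along the orbit

The radial motion obeys $\dot r^2=\gamma^2-f(1+p^2/r^2)$. The periapsis $r_0(m)=1+O(m)$ is a simple root and is holomorphic in $m$. Put $r=r_0\cosh\xi$ and $w={\rm sech}\,\xi$. The right side of the radial equation is a cubic in $w$. Factoring out its root $w=1$ gives

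$$
\dot r=p\sqrt Q\,\tanh\xi,\qquad Q=1+\frac{m\,w\,(c_1+c_2w)}{1+w},
$$

$$
\frac{dt}{d\xi}=\frac{r}{vf\sqrt Q},\qquad\frac{d\varphi}{d\xi}=\frac1{r\sqrt Q},
$$

with $c_1,c_2$ holomorphic in $m$.

Consider the strip $0\le{\rm Im}\,\xi\le\pi/2$, with a small half-disk removed about $i\pi/2$, where $r=0$. On this domain all the orbit functions are holomorphic for $|m|\le m_0$ if $m_0$ is small. Let $x={\rm Re}\,\xi$, $\kappa=1/p$ and $\tanh\eta=v$. Integration gives

$$
t\pm r_*=\kappa\sinh(\xi\pm\eta)+O(m\cosh x),\qquad
\varphi=\int_0^\xi\frac{d\xi'}{\cosh\xi'}+O(m). \tag{25}
$$

The first estimate may be differentiated in $\xi$. The functions $\varphi$ and $\dot r$ are bounded.

Let $\Gamma$ be the upper boundary of the domain. On its straight parts, $\sinh(\xi\pm\eta)=i\cosh(x\pm\eta)$. Since $\cosh\eta>1$, we can make the half-disk so small that ${\rm Im}\sinh(\xi\pm\eta)>1$ on its rim. On $\Gamma$, $|r|$ is comparable to $\cosh x$, and $|\arg r|\le\pi/2+O(m)$. For small $m_0$ and $\vartheta$, eq. (9) applies on $\Gamma$, and

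$$
|e^{i\omega(t\pm r_*)}|\le e^{-c|\omega|\cosh x}\qquad(|m|\le m_0,\ |\arg\omega|\le\vartheta). \tag{26}
$$

For physical $m$ and $\omega$, the orbit integrals may be moved to $\Gamma$. Indeed, (25) gives ${\rm Im}(t\pm r_*)\ge c\,{\rm Im}\,\xi\,\cosh x$ at large $|x|$. With an adiabatic factor $e^{-r/r_1}$, the integrand therefore decays across the whole strip. After moving the contour, we let $r_1\to\infty$ using (26). The integrals over $\Gamma$, together with (15), define the continuation to complex $m$ and $\omega$.

### An upper bound

Let $\mathcal O$ be either quantity in (4), and put

$$
\rho(\omega)=C(1+|\omega|)\big(|\Lambda|+\log(2+|\omega|)\big).
$$

For $|\arg\omega|\le\vartheta$ and $|m|\le1/\rho(\omega)$, condition (16) holds and $\omega^{\pm2i\epsilon}$ is bounded. Hence $\mathcal O$ is holomorphic in both variables there. We claim that

$$
|\mathcal O|\le Ce^{-c|\omega|},\qquad|\mathcal O_n(\omega)|\le C\rho(\omega)^ne^{-c|\omega|}, \tag{27}
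$$

with constants independent of $\Lambda$.

For $|\omega|\ge1$, the first bound follows from $\Phi=X_-+SX_+$, (9) and (26). The additional factor in $\Psi^R$ is $O(e^{\vartheta|\omega|})$, and is absorbed by decreasing $\vartheta$.

For $|\omega|\le1$, use $|d\varphi|\le C|\omega/z|\,|d\xi|$. Apply (21) where $|\sigma|\le1$, and (9) and (26) elsewhere. This gives $A[\Phi]=O(\omega)$ and $A[X_+]=O(\omega^{-l})$, so both quantities in (4) are bounded. The second bound in (27) is Cauchy's inequality.

At the physical value $m=e^\Lambda\le m_0$, the first bound holds for all real $\omega\ge1$, even when $m\rho>1$. The reason is that flux conservation gives $|S|\le1$, while (9) requires only $m/r$ to be small.

### A lower bound

Put $F=rX_+e^{i\omega t}$. In (5), use

$$
\Big(\gamma\partial_r+\frac{\dot r}{f}\partial_t\Big)F=\dot F+(\gamma-\dot r)\Big(\partial_r-\frac1f\partial_t\Big)F.
$$

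Integrating the first term by parts, with $\dot\varphi=p/r^2$, yields

$$
A[X_+]=\omega^{2i\epsilon}\int_\Gamma d\varphi\,e^{i\omega(t+r_*)-ik\varphi}
\Big[\Big(2\dot r+\frac{ikp}{r}\Big)J_++(\gamma-\dot r)\,\partial_r(rJ_+)\Big]. \tag{28}
$$

Now let $\omega\to+\infty$ with $|\epsilon|\le\epsilon_1$ and $m=\epsilon/\omega$. The bracket tends to $\gamma+\dot r+ikp/r$. By (25), the large part of the exponent is $i\omega\kappa\sinh(\xi+\eta)$. The remainder is $O(\cosh x)$ and converges locally uniformly.

On $\Gamma$, the large part has a unique maximum of its real part, at the nondegenerate saddle $\xi=-\eta+i\pi/2$. There $r=-ip$ and $\dot r=-\gamma$, so the bracket equals $-k$. Laplace's method gives, uniformly in $\epsilon$,

$$
A[X_+]=\omega^{2i\epsilon-1/2}e^{-\kappa\omega}\big[k\,\mathcal K(\epsilon)+o(1)\big], \tag{29}
$$

where $\mathcal K$ is a nonzero constant times the exponential of a linear function of $\epsilon$.

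Write $\mathcal O=\mathcal O^-+S\,\mathcal O^+$, where $\mathcal O^\pm$ is (4) with $\Phi$ replaced by $X_\pm$. The function

$$
\mathcal N(\epsilon)=\alpha\,\mathcal O=\alpha\,\mathcal O^-+\beta\,\mathcal O^+
$$

is holomorphic for $|\epsilon|\le\epsilon_1$. From (15) we have $|\alpha|+|\beta|\le Ce^{C|\lambda|}$. Also, (9) bounds $|X_\pm|$ at $r=R+m$ above and below by powers of $\omega$. For $k\ne0$, fixed $\Lambda$ and all large $\omega$, eqs. (22), (26) and (29) therefore give

$$
\max_{|\epsilon|\le\epsilon_1}\big(|\alpha|+|\mathcal N|\big)\le\omega^C,\qquad
|\mathcal N(\epsilon_\lambda)|\ge\omega^{-C}e^{-\kappa\omega}. \tag{30}
$$

## The series to all orders

### Convergence at fixed frequency

The full waveform also contains the even-parity multipoles. For a point mass, their source, eq. (4.27) of ref. [17], is a combination of $\delta(r-r(t))$ and its radial derivative. The coefficients are equatorial harmonics times functions rational in $r$, $\dot r$, $m$ and $l$. The only $r$-dependent denominators are $r$, $f$ and $D=(l-1)(l+2)+6m/r$.

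Chandrasekhar's transformation [19] gives the normalized ingoing solution of the even equation as

$$
\frac{\big(n_l+72m^2f/(r^2D)\big)\Phi+12mf\,\partial_r\Phi}{n_l-12i\epsilon},\qquad n_l=\frac{(l+2)!}{(l-2)!}.
$$

At fixed $\omega>0$, each term of (1), of either parity, thus has the form

$$
\int_\Gamma d\xi\,e^{i\omega t-ik\varphi}\,(U_0\Phi+U_1\Phi'). \tag{31}
$$

Here $U_0,U_1$ are holomorphic in $m$ and bounded by $C_\omega(\ell\cosh x)^C$, uniformly in $k$ and in the direction of observation.

Choose $s>0$ with $\cosh s<1/v$. On the distant parts of $\Gamma$ we have

$$
{\rm Im}\,t=\big(v^{-1}+O(m)\big)\cosh x,\qquad1\le|\sigma|\le\omega\big(1+O(m)\big)\cosh x.
$$

Also $\varphi\to\pm\pi/2+O(m)$, so that $|{\rm Im}\,\varphi|\le s/2$ there if $m_0$ is small. Under (16), and with $m_0$ depending only on $v$, eq. (17) bounds the integrand by

$$
C_\omega(\ell\cosh x)^C\exp\big(-c\,\omega\cosh x-\ell s/2\big).
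$$

On the remaining compact part of $\Gamma$, the factor $e^{-ik\varphi}$ and any inward transport from $|\sigma|=1$ cost at most $C_\omega^\ell$. There we apply (17) with a larger value of $s$. The sum of (31) over $l$ and $k$ therefore converges uniformly. It is holomorphic in $m$ wherever $|m|\le m_0$ and (16) holds.

Take $m_v\le m_0/2$. Take $\epsilon_c$ so small that $2\epsilon(1+|\log\epsilon|)\le c_0$ for $0<\epsilon<\epsilon_c$. Under the first hypothesis of I, the waveform is then holomorphic on $|m|\le2e^\Lambda$, and bounded uniformly in the direction. Its Taylor series converges at the physical point $m=e^\Lambda$. Cauchy's inequality on the larger disk allowed by (16) bounds the $N$-th remainder by $O(|m\log m|^N)$ as the physical $m$ tends to zero. This identifies the Taylor series with the PM series (6).

For the second part of I, take $(l,k)=(2,1)$ and $\epsilon_2=\epsilon_1/2$. Choose a universal $\epsilon_d>1$ such that (22) holds for $\lambda>\log\epsilon_d$. If $e^\Lambda\omega>\epsilon_d$, then $\omega>1/m_v$. For small enough $m_v$, eq. (29) shows that $\mathcal O^+$ has no zero in $|\epsilon|\le\epsilon_1$. Thus $\Psi^\infty$ has a pole at $m=\epsilon_\lambda/\omega$, which is closer to the origin than $e^\Lambda$. The series diverges, and I is proved.

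### Divergence in the time domain

Substituting $\omega=n\omega'$ shows that, for $n\ge2$,

$$
\int_0^\infty\rho(\omega)^ne^{-c\omega}\,d\omega\le\big[Cn(|\Lambda|+\log n)\big]^n. \tag{32}
$$

At small physical $m$, the $N$-th remainder of the spectral series is at most $C(2m\rho)^Ne^{-c|\omega|}$. For $m\rho\le\frac12$ this follows by summing (27). For $m\rho>\frac12$ it follows by bounding the exact function and the partial sum separately. Integration with (32) proves (7).

We now fix $\Lambda$, on which constants may depend, and show that some spectral coefficients are large. For large $\omega$, put $N=\lceil\omega\rceil$ and choose $\epsilon_2=e^{-\kappa-1}\epsilon_1$. The function

$$
\mathcal N(\epsilon)-\alpha\sum_{n<N}\mathcal O_n(\omega)\,(\epsilon/\omega)^n
$$

vanishes to order $N$ at the origin, and equals $\mathcal N$ at $\epsilon_\lambda$. Schwarz's lemma and (30) give

$$
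\omega^{-C}e^{-\kappa\omega}\le e^{-(\kappa+1)\omega}\,\omega^C\Big[1+\sum_{n<N}|\mathcal O_n(\omega)|\,(\epsilon_1/\omega)^n\Big].
$$

At least one term of the sum therefore exceeds 1. Its index tends to infinity with $\omega$, because each fixed $\mathcal O_n(\omega)$ tends to zero by (27). Hence, for infinitely many $n$, there is a frequency $\omega_n$ with

$$
\omega_n\ge n,\qquad|\mathcal O_n(\omega_n)|\ge n^n. \tag{33}
$$

It remains to show that this growth is present at almost every time. In the positive-frequency half of the Fourier integral, rotate the contour to $\arg\omega=-\vartheta\,{\rm sgn}({\rm Re}\,u)$. Treat the negative half by reflection and $k\to-k$. By (27) and (32), there is a small $q>0$ such that $\tilde{\mathcal O}_n$ is holomorphic and satisfies

$$
|\tilde{\mathcal O}_n(u)|\le M_n\equiv(Cn\log n)^n\qquad\text{for }|{\rm Im}\,u|\le q(1+|{\rm Re}\,u|). \tag{34}
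$$

We take $C$ large enough that $M_n\ge n^n$. The limit superior in (8) is thus at most 1.

Let $\mathcal C$ be the curve ${\rm Im}\,u=\frac q2(1+|{\rm Re}\,u|)$. For $\omega>0$,

$$
\mathcal O_n(\omega)=\int_{\mathcal C}du\;e^{i\omega u}\,\tilde{\mathcal O}_n(u). \tag{35}
$$

To justify this, insert a wide Gaussian in the inversion integral on the real axis, move the contour, and remove the Gaussian. Fourier inversion applies because $\mathcal O_n$ is integrable and is continuous at $\omega$.

Suppose that (8) fails on a set of positive measure. By taking a countable union, we find $\zeta>0$, an integer $n_0$, and a closed set $E\subset\mathbb R$ of positive measure such that

$$
|\tilde{\mathcal O}_n|\le n^{(1-\zeta)n}\quad\text{on }E,\ \text{for all }n\ge n_0.
$$

Let $\mathfrak h(u)$ be the harmonic measure of $E$ in the domain $0<{\rm Im}\,u<q(1+|{\rm Re}\,u|)$. It is positive, since $E$ has positive length on a straight boundary. The two-constants theorem [20] gives

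$$
|\tilde{\mathcal O}_n(u)|\le M_n^{1-\mathfrak h(u)}\,n^{(1-\zeta)n\mathfrak h(u)}\le M_n\,n^{-\zeta n\mathfrak h(u)}.
$$

A point of $\mathcal C$ lies at distance at least $c(1+|u|)$ from the boundary. Harnack's inequality along the curve therefore gives $\mathfrak h(u)\ge c(1+|{\rm Re}\,u|)^{-d}$ for some $d>0$. We insert these bounds in (35), with $s=1+|{\rm Re}\,u|$. For all $\omega\ge n$ and large $n$,

$$
\begin{aligned}
|\mathcal O_n(\omega)|&\le CM_n\int_1^\infty ds\,\exp\Big[-n\Big(\frac{qs}2+\frac{c\,\zeta\log n}{s^{d}}\Big)\Big]\\
&\le(Cn\log n)^n\exp\big[-c\,n(\log n)^{1/(d+1)}\big].
\end{aligned} \tag{36}
$$

Any positive power of $\log n$ eventually dominates $\log\log n$. The right side is therefore smaller than $n^n$ for all large $n$. This contradicts (33) and proves II.

### The metric

Suppose that the series for the order-$\mu$ metric converged in $C^1$, as in III, at $m=e^\Lambda$. Its coefficients would then have $C^1$ norms at most $Ce^{-n\Lambda}$. In harmonic coordinates $r=R+m$, while $t$ and the angles are unchanged. Eq. (2) expresses $\tilde\Psi^R_n$ linearly through the metric coefficients of orders $n$ and $n-1$ and their first derivatives.

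The $\tilde\Psi^R_n$ would thus grow at most geometrically throughout an interval of time. Since (2) is gauge invariant, this contradicts (8) in every gauge, and III follows.

These results also hold for the other customary origins of time and azimuth. A time shift by $m(c\Lambda+\text{holomorphic})$, or a rotation by a real-analytic angle depending on $m$, multiplies each multipole by a holomorphic factor without zeros. The estimates above are unaffected.

## Conclusion

At first order in the mass ratio, the post-Minkowskian series for the complete spectral waveform converges to the exact result when $GM/b$ and $GM|\omega|$ are small. This extends all-order convergence from a single stationary body to a radiating two-body system. The restriction on frequency is sharp up to a universal constant factor.

A scattering event radiates at all frequencies, and the $n$-th coefficient in the time domain receives contributions from $\omega b$ of order $n$. As a result, every odd-parity multipole with $k\ne0$ has a factorially divergent series, and so the metric has no convergent series either. This occurs at every velocity, and not only in the high-energy limits of refs. [10,12]. The expansion nevertheless remains very accurate. Truncating (7) at $N\simeq c/(m|\log m|)$ leaves an error of at most

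$$
\exp\Big[-\frac{c\,b}{GM\log(b/GM)}\Big].
$$

We have not computed the constants $\epsilon_c$ and $\epsilon_d$. The poles used in the proof belong to the series at fixed logarithm, so we make no claim about schemes that resum the logarithms. For comparable masses, our result excludes absolute convergence of the double series in the two masses, but it does not exclude cancellations between different orders in the mass ratio. The argument also leaves open Borel summability, and convergence of the scattering angle beyond the geodesic limit.
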